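\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Sy}{\mathscr{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Fefferman--Phong inequality]{The Fefferman--Phong inequality on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Fefferman--Phong inequality holds for matrix-valued symbols on a connected compact Lie group $G$. For nonnegative symbols in $\Sy^m_{\rho,\delta}(G)$, $0\le\delta<\rho\le1$, it holds if and only if $G$ is a torus or $\delta\ge 1/2$, and we compute the optimal gain in every other case. On a non-abelian group it already fails for second order differential operators, in every linear quantization that respects principal symbols and Fourier multipliers. For $\rho+\delta\ge1$ we then prove the inequality, on every $G$, under an explicit sign condition on the entries of the symbol at the top weights. No weaker conjugation invariant condition on the frozen symbols suffices.
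\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Outline and historical remarks}
This paper answers the following question. Does the global symbol of an operator on a compact Lie group give a lower bound with a gain of two derivatives, as the scalar symbol does on $\mathbb R^n$?

We say that an operator $A$ of order $m$ has \emph{gain} $\gamma$ if there is $C>0$ such that
\begin{equation}\label{gain}
\RE(Au,u)\ge -C\|u\|^2_{H^{\frac{m-\gamma}{2}}}
\end{equation}
for all test functions $u$. H\"ormander's sharp form \cite{H66} of G\r{a}rding's inequality \cite{Ga} says that a nonnegative symbol in $S^m_{1,0}$ has gain $1$. Melin \cite{Me} and H\"ormander \cite{H77} refined it under conditions involving the characteristic set. Fefferman and Phong \cite{FP} obtained gain $2$ from nonnegativity alone. For symbols of type $(\rho,\delta)$ the two gains are $\rho-\delta$ and $2(\rho-\delta)$. The Fefferman--Phong inequality is a scalar result: it is false for systems, see H\"ormander \cite{H79}, Brummelhuis \cite{Br} and Parmeggiani \cite{Pa}.

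On a compact Lie group $G$, the quantization of Ruzhansky and Turunen \cite{RT} attaches to a scalar operator a matrix-valued symbol $a(x,\xi)$ on $G\times\widehat G$. They proved in \cite{RT11} that $a(x,\xi)\ge0$ gives gain $1$ in the class $\Sy^m_{1,0}(G)$. Cardona, Federico and Ruzhansky \cite{CFR} obtained gain $\rho-\delta$ in all the classes $\Sy^m_{\rho,\delta}(G)$, as a case of their subelliptic theorem. Related bounds, for elliptic symbols and on homogeneous spaces, are in \cite{BFF,KR}. Nicola \cite{Ni} treats a different problem, the Fefferman--Phong uncertainty principle for representations.

The introduction of \cite{CFR} points out that only part of the Euclidean theory of lower bounds is available on compact groups. The validity of the Fefferman--Phong inequality there is a stated objective of the project \cite{LLB}, which supported that work. To our knowledge the question has remained open. Neither Euclidean result decides it, since the operators are scalar while their symbols are matrices.

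\subsection{The Fefferman--Phong inequality}
Throughout, $G$ is a connected compact Lie group of dimension $n\ge1$, $m\in\mathbb R$, and $0\le\delta<\rho\le1$. A symbol is called nonnegative if all the matrices $a(x,\xi)$ are positive semidefinite.

\begin{theorem}[Optimal gain]\label{ThmGain}
Put $\gamma_G=2(\rho-\delta)$ if $G$ is abelian, and otherwise
\[
\gamma_G=\begin{cases}
\rho-\delta, & \rho+\delta\le1,\\
2\rho-1, & \rho+\delta\ge1\ \text{and}\ \delta\le\frac12,\\
2(\rho-\delta), & \delta\ge\frac12.
\end{cases}
\]
\begin{enumerate}
\item[(i)] For every nonnegative $a\in\Sy^m_{\rho,\delta}(G)$, the operator $\Op(a)$ has gain $\gamma_G$.
\item[(ii)] There is a nonnegative $a\in\Sy^m_{\rho,\delta}(G)$ such that $\Op(a)$ has no gain $\gamma>\gamma_G$.
\end{enumerate}
In particular, the Fefferman--Phong inequality holds for all nonnegative symbols in $\Sy^m_{\rho,\delta}(G)$ if and only if $G$ is abelian or $\delta\ge\frac12$.
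\end{theorem}

Thus the gain $\rho-\delta$ of \cite{CFR} is optimal exactly when $G$ is non-abelian and $\rho+\delta\le1$. In that range (i) is their result, and we only quote it.

One might hope to recover the second derivative with a Weyl-type quantization. This is impossible. Let $\mathscr D^j$ be the real vector space of Hermitian symbols of differential operators of order at most $j$ with smooth coefficients.

\begin{theorem}[Failure in all linear quantizations]\label{ThmNoGo}
Let $G$ be non-abelian, and let $Q:\mathscr D^2\to\Psi^2_{1,0}(G)$ be a real-linear map such that
\begin{enumerate}
\item[(Q1)] $Q(a)-\Op(a)\in\Psi^{j-1}_{1,0}(G)$ for $a\in\mathscr D^j$, $j=1,2$;
\item[(Q2)] $Q(a)-\Op(a)$ is bounded on $L^2(G)$ if $a$ does not depend on $x$.
\end{enumerate}
Then there is a nonnegative $a\in\mathscr D^2$ such that $Q(a)$ has no gain $\gamma>1$. In particular $\RE Q(a)$ is not bounded below on $L^2(G)$.
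\end{theorem}

The hypotheses hold for $\Op$, and for the quantizations that evaluate the symbol at a point depending smoothly on the two arguments of the kernel, such as their midpoint (compare \cite{MR}). So it is the sign condition that has to change.

Fix a maximal torus $\mathbb T$ and a system $\Delta^+$ of positive roots. Let $\Lambda^+$ be the set of regular dominant weights of $G$. For $\lambda\in\Lambda^+$, let $\xi_\lambda$ be the corresponding irreducible representation and $v_\lambda$ a unit highest weight vector. For $\alpha\in\Delta^+$, let $F_\alpha$ be a root vector for $-\alpha$ and put
\[
v_{\lambda,\alpha}=d\xi_\lambda(F_\alpha)v_\lambda/\|d\xi_\lambda(F_\alpha)v_\lambda\|.
\]
For a Hermitian symbol $a$ and $g\in G$, write $a_g=\xi_\lambda(g)^*a(x,\xi_\lambda)\xi_\lambda(g)$ and define
\begin{equation}\label{sharp}
a^\sharp(x,\lambda,g)=\Big(1+\frac{|\Delta^+|}{2}\Big)(a_gv_\lambda,v_\lambda)-\frac12\sum_{\alpha\in\Delta^+}(a_gv_{\lambda,\alpha},v_{\lambda,\alpha}).
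\end{equation}
Our condition is that, for some constant $C_0$,
\begin{equation}\label{cond}
a^\sharp(x,\lambda,g)\ge-C_0\jp{\xi_\lambda}^{m-2(\rho-\delta)}\qquad\text{for all } x,g\in G,\ \lambda\in\Lambda^+.
\end{equation}

\begin{theorem}[Fefferman--Phong inequality]\label{ThmFP}
Let $\rho+\delta\ge1$, and let $a\in\Sy^m_{\rho,\delta}(G)$ be Hermitian.
\begin{enumerate}
\item[(i)] If $a$ satisfies \eqref{cond}, then there is $C>0$ such that
\begin{equation}\label{FPG}
\RE(\Op(a)u,u)\ge-C\|u\|^2_{H^{\frac m2-(\rho-\delta)}(G)},\qquad u\in C^\infty(G).
\end{equation}
\item[(ii)] Let $a=\sigma(\xi)$ be independent of $x$. For a smooth map $g:G\to G$ put $\sigma^g(x,\xi)=\xi(g(x))\sigma(\xi)\xi(g(x))^*$. Then $\sigma$ satisfies \eqref{cond} if and only if every $\sigma^g$ satisfies \eqref{FPG}, with $C$ depending on $g$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) shows that \eqref{cond} cannot be weakened. Let $\mathcal C$ be a set of Hermitian multipliers in $\Sy^m_{\rho,\delta}(G)$ that is invariant under conjugation by $G$. Suppose that \eqref{FPG} holds for every $a\in\Sy^m_{\rho,\delta}(G)$ with $a(x,\cdot)\in\mathcal C$ for all $x$. Then every element of $\mathcal C$ satisfies \eqref{cond}.
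\end{remark}

\begin{remark}
If $a(x,\xi)$ is a multiple of the identity, then $a^\sharp$ is that multiple. On a torus this is always the case. On $\mathrm{SU}(2)$, with the weight basis $e_{-\ell},\dots,e_\ell$ of the representation of spin $\ell$, the condition $a^\sharp\ge0$ reads
\[
(a_ge_{\ell-1},e_{\ell-1})\le3\,(a_ge_\ell,e_\ell).
\]
\end{remark}

The lower bounds come from identifying $a^\sharp$ with a scalar symbol on $G\times\g$, to which we apply the Euclidean theorem of \cite{FP}. Symbols on the Lie algebra were used by Taylor \cite{Ta}. The expression \eqref{sharp} is a two-term version of the passage from Berezin symbols to Stratonovich--Weyl symbols on a coadjoint orbit, for which see \cite{FGV,La}. Here we need it uniformly over all orbits, including those near the walls of the Weyl chamber. The counterexamples use Gaussian wave packets, and the one for $\rho<\frac12$ is inspired by the counterexamples for systems cited above.

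The paper is arranged as follows.
\begin{itemize}
\item Section \ref{S2} states the results that we quote and introduces the scalar symbol.
\item Section \ref{S3} proves Theorem \ref{ThmFP} and Theorem \ref{ThmGain}(i).
\item Section \ref{S4} proves Theorem \ref{ThmGain}(ii) and Theorem \ref{ThmNoGo}.
\item Section \ref{S5} comments on the scope of the results.
\end{itemize}

\section{Pseudo-differential operators on compact Lie groups}\label{S2}

\subsection{Global symbols}
We fix an invariant inner product $\jp{\cdot,\cdot}$ on $\g$, and regard elements of $\g$ as left-invariant vector fields. Let $\mathcal L_G$ be the positive Laplacian. The coefficients of $\xi$ are eigenfunctions of $(1+\mathcal L_G)^{1/2}$ with eigenvalue $\jp\xi$. We write $\|u\|_s$ for the norm of $H^s(G)$, and $\|u\|=\|u\|_0$.

The operator $A=\Op(a)$, its right-convolution kernel $k_x$ and its symbol are related by
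\[
Au(x)=\int_Gk_x(y^{-1}x)u(y)\,dy,\qquad a(x,\xi)=\int_Gk_x(y)\xi(y)^*dy .
\]
The symbol of a left-invariant operator $Z$ is denoted by $\widehat Z$. The map $Z\mapsto\widehat Z$ preserves products and adjoints.

Fix a faithful unitary representation $\pi_0$. The difference operator $\mathbb D^\nu$ multiplies $k_x(y)$ by the monomial of multi-degree $\nu$ in the entries of $\pi_0(y)-I$. The class $\Sy^m_{\rho,\delta}(G)$ is defined by the estimates
\[
\|\partial_x^\beta\mathbb D^\nu a(x,\xi)\|_{\rm op}\le C_{\beta\nu}\jp\xi^{m-\rho|\nu|+\delta|\beta|},
\]
where $\partial_x^\beta$ is a product of left-invariant vector fields. We use the following facts from \cite{RTW,Fi}.
\begin{enumerate}
\item[(F1)] $\mathbb D^\nu(ab)$ is a finite linear combination of products $\mathbb D^{\nu'}a\,\mathbb D^{\nu''}b$ with $|\nu'|+|\nu''|\ge|\nu|$.
\item[(F2)] If $\phi\in C_0^\infty(0,\infty)$ and $s\in\mathbb R$, the symbols $\tau^s\phi(\jp\xi/\tau)I$, $\tau\ge1$, form a bounded set in $\Sy^s_{1,0}(G)$.
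\item[(F3)] If $\rho+\delta\ge1$, then $\Op(\Sy^m_{\rho,\delta}(G))$ is H\"ormander's class $\Psi^m_{\rho,\delta}(G)$, defined by local charts.
\end{enumerate}
Note that $\rho+\delta\ge1$ forces $\rho>\frac12$. On a torus we also use \cite[Section 4.5]{RT}.
\begin{enumerate}
\item[(F4)] For any $0\le\delta<\rho\le1$, every $a\in\Sy^m_{\rho,\delta}(\mathbb T^n)$ is the restriction to the dual lattice of a symbol in $S^m_{\rho,\delta}(\mathbb T^n\times\mathbb R^n)$.
\end{enumerate}

\subsection{Known lower bounds}
We quote two inequalities, both valid for all $0\le\delta<\rho\le1$.

\begin{theorem}[\cite{FP}, {\cite[Theorem 18.6.8]{H85}}]\label{EuclFP}
If $0\le p\in S^m_{\rho,\delta}(\mathbb R^n\times\mathbb R^n)$, then the Weyl quantization $p^w$ has gain $2(\rho-\delta)$.
\end{theorem}

The cited statement is the case $m=2(\rho-\delta)$. The general case follows because $\jp D^sp^w\jp D^s$ has Weyl symbol $\jp\zeta^{2s}p$ modulo $S^{m+2s-2(\rho-\delta)}_{\rho,\delta}$.

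\begin{theorem}[{\cite[Corollary 1.2]{CFR}}]\label{CFRthm}
If $a\in\Sy^m_{\rho,\delta}(G)$ is nonnegative, then $\Op(a)$ has gain $\rho-\delta$.
\end{theorem}

\subsection{The scalar symbol}
In this subsection $\rho+\delta\ge1$. Let $j(X)dX$ be the Haar measure in exponential coordinates; $j$ is even and $\Ad$-invariant. Fix a real radial $\chi\in C_0^\infty(\g)$, equal to $1$ near $0$ and supported in a ball of radius less than $1$ on which $\exp$ is a diffeomorphism. Put
\[
\kappa_x(X)=\chi(X)j(X)k_x(\exp X),\qquad
\tilde a(x,\eta)=\int_\g\kappa_x(X)e^{-i\jp{\eta,X}}dX,\quad\eta\in\g.
\]
If $a$ is Hermitian, then $k_x(y^{-1})=\overline{k_x(y)}$, so $\tilde a$ is real. The symbol $\xi(g)a(x,\xi)\xi(g)^*$ has kernel $k_x(g^{-1}yg)$. Hence
\begin{equation}\label{conj}
\text{the scalar symbol of }\ \xi(g)a(x,\xi)\xi(g)^*\ \text{ is }\ \tilde a(x,\Ad(g)^{-1}\eta).
\end{equation}

\begin{lemma}\label{LemScalar}
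We have $a\in\Sy^m_{\rho,\delta}(G)$ if and only if $k_x(y)$ is smooth on $G\times(G\setminus\{e\})$ and $\tilde a\in S^m_{\rho,\delta}(G\times\g)$.
\end{lemma}

\begin{proof}
By (F3), the first condition means that $k_x(y^{-1}x)$ is smooth off the diagonal, and that in each chart it is an oscillatory integral with phase $(x-y)\cdot\zeta$ and an amplitude of order $m$ and type $(\rho,\delta)$. Put $y=x\exp(-X)$. Near the diagonal $x-y=C(x,X)X$, with $C$ smooth and invertible. The substitution $\eta=C^t\zeta$ changes the phase to $\jp{\eta,X}$. It preserves the class of amplitudes, since a derivative falling on $C$ costs $\jp\eta^{1-\rho}\le\jp\eta^\delta$. As $\delta<\rho$, the usual reduction removes the dependence of the amplitude on $X$, and gives $\tilde a\in S^m_{\rho,\delta}$. Each step can be reversed.
\end{proof}

\begin{lemma}\label{LemTest}
Let $a\in\Sy^m_{\rho,\delta}(G)$, and let $\eta\in\g$ with $\mu=|\eta|$ large. Let $U\in C^\infty(G)$, and put $\Gamma(X)=e^{i\jp{\eta,X}}U(\exp X)$. Assume that, for all $N$ and $\beta$,
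\[
\|U\|_{-N}\le C_N\mu^{-N},\qquad|\partial^\beta\Gamma(X)|\le C_\beta\mu^{|\beta|/2}\quad\text{for }|X|\le\mu^{-1/2}.
\]
Then, for every integer $L\ge1$,
\[
\int_Gk_x(y)U(y)\,dy=\sum_{|\beta|<L}\frac{i^{|\beta|}}{\beta!}\,\partial^\beta\Gamma(0)\,\partial_\eta^\beta\tilde a(x,\eta)+O(\mu^{m-L(\rho-\frac12)}).
\]
The remainder depends on $U$ only through $C_N$ and $C_\beta$. It is uniform in $x$, and over all conjugates $\xi(g)a(x,\xi)\xi(g)^*$ of $a$.
\end{lemma}

\begin{proof}
Let $\chi_\mu(X)=\chi(\mu^{1/2}X)$, viewed also as a function on $G$. Integration by parts in $\eta$ gives $|\partial^\beta\kappa_x(X)|\le C|X|^{-l}$ for each integer $l\ge0$ with $\rho l>n+m+|\beta|$. Therefore
\[
\|(1-\chi_\mu)k_x\|_N\le C_N'\mu^{c+N/(2\rho)},
\]
with $c$ independent of $N$. Since $2\rho>1$, the pairing of $(1-\chi_\mu)k_x$ with $U$ is $O(\mu^{-\infty})$.

Next write $\chi_\mu\Gamma(X)=\int\Gamma_\mu(\zeta)e^{-i\jp{\zeta,X}}d\zeta$. Rescaling $X$ by $\mu^{1/2}$ shows that $\int|\Gamma_\mu(\zeta)||\zeta|^Nd\zeta=O(\mu^{N/2})$ for every $N$. The pairing of $\chi_\mu k_x$ with $U$ equals
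\[
\int\tilde a(x,\eta+\zeta)\Gamma_\mu(\zeta)\,d\zeta .
\]
Expand $\tilde a$ to order $L$ at $\zeta=0$, and use $\int\zeta^\beta\Gamma_\mu\,d\zeta=i^{|\beta|}\partial^\beta\Gamma(0)$. For $|\zeta|\le\mu/2$ the Taylor remainder is $O(\mu^{m-\rho L}|\zeta|^L)$. The region $|\zeta|\ge\mu/2$ contributes $O(\mu^{-\infty})$. All the bounds on $k_x$ and $\tilde a$ used here are uniform under conjugation.
\end{proof}

\section{Proof of the lower bounds}\label{S3}

\noindent{\bf Notations.} In this section:
\begin{itemize}
\item[-] $\ft$ is the Lie algebra of $\mathbb T$;
\item[-] roots and weights are elements of $\ft$, so that $d\xi_\lambda(H)v_\lambda=i\jp{\lambda,H}v_\lambda$ for $H\in\ft$;
\item[-] $\lambda_0=\frac12\sum_{\alpha\in\Delta^+}\alpha$, so that $\jp{\xi_\lambda}\asymp\jp{\lambda+\lambda_0}$.
\end{itemize}

\begin{proposition}\label{PropWeights}
Let $\rho+\delta\ge1$, and let $a\in\Sy^m_{\rho,\delta}(G)$ be Hermitian. Then, uniformly in $x,g\in G$ and $\lambda\in\Lambda^+$,
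\begin{align}
(a_gv_\lambda,v_\lambda)&=\tilde a(x,\Ad(g)(\lambda+\lambda_0))+O(\jp{\xi_\lambda}^{m-(2\rho-1)}),\label{one}\\
a^\sharp(x,\lambda,g)&=\tilde a(x,\Ad(g)(\lambda+\lambda_0))+O(\jp{\xi_\lambda}^{m-2(2\rho-1)}).\label{two}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{conj} we may take $g=e$. We may also assume that $|\lambda|$ is large. Write $\xi,v,v_\alpha$ for $\xi_\lambda,v_\lambda,v_{\lambda,\alpha}$. For any unit vector $w$,
\[
(a(x,\xi)w,w)=\int_Gk_x(y)(\xi(y)^*w,w)\,dy .
\]
The function $(\xi(y)^*w,w)$ is a bounded eigenfunction of $\mathcal L_G$. So it satisfies the first hypothesis of Lemma \ref{LemTest} with $\eta=\lambda+\lambda_0$. We now study it near $e$.

Write $\lambda$ as a central part plus a sum $\sum_s\omega_s$ of $O(|\lambda|)$ fundamental weights of $[\g,\g]$, with repetitions. Let $\pi_s$ be the corresponding fundamental representations of the Lie algebra, with unit highest weight vectors $w_s$. Then $d\xi$ is the subrepresentation of $\bigotimes_s\pi_s$ generated by $v=\bigotimes_sw_s$, twisted by a character of the centre. Put $E_s=e^{-\pi_s(X)}$ and $\phi_s=(E_sw_s,w_s)$. These range over a finite set of analytic functions of $X$, and $\phi_s(0)=1$. Taking logarithms, we get near $X=0$
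\[
\phi(X):=(e^{-d\xi(X)}v,v)=e^{-i\jp{\lambda,X}}e^{\Psi(X)} .
\]
Here $\Psi$ vanishes to second order at $0$, and each of its derivatives is $O(|\lambda|)$. Its quadratic part is $-\frac12q(X)$, where
\[
q(X)=\|d\xi(X)v\|^2-\jp{\lambda,X}^2=\sum_{\alpha\in\Delta^+}|(d\xi(X)v,v_\alpha)|^2 .
\]
The last equality holds because $v$ and the $v_\alpha$ are orthonormal, and their span contains $d\xi(\g)v$.

The function $\Gamma=e^{i\jp{\lambda_0,X}}e^{\Psi}$ satisfies the second hypothesis of Lemma \ref{LemTest}, with $\Gamma(0)=1$ and $d\Gamma(0)=O(1)$. The lemma with $L=2$ gives \eqref{one}, since $\rho\ge2\rho-1$.

Now fix $\alpha$, and put $w_s'=\pi_s(F_\alpha)w_s$ and
\[
\ell=\|d\xi(F_\alpha)v\|^2=\sum_s\|w_s'\|^2=O(|\lambda|).
\]
The nonzero $\|w_s'\|$ are bounded below, so only $O(\ell)$ of the $w_s'$ are nonzero. This gives the uniformity near the walls. Set
\[
b_s=\frac{(E_sw_s',w_s')}{\phi_s},\qquad c_s=\frac{(E_sw_s',w_s)}{\phi_s},\qquad d_s=\frac{(E_sw_s,w_s')}{\phi_s}.
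\]
Expanding the tensor product gives
\[
r_\alpha(X):=\frac{(e^{-d\xi(X)}v_\alpha,v_\alpha)}{\phi(X)}=P_0+\ell P_1P_2,
\]
where
\[
P_0=\frac1\ell\sum_s(b_s-c_sd_s),\qquad P_1=\frac1\ell\sum_sc_s,\qquad P_2=\frac1\ell\sum_sd_s .
\]
The functions $P_0,P_1,P_2$ are bounded in $C^\infty$ near $0$, uniformly in $\lambda$, and $P_1(0)=P_2(0)=0$. The linear parts of $\ell P_1$ and $\ell P_2$ are $\sqrt\ell\,(v_\alpha,d\xi(X)v)$ and $-\sqrt\ell\,(d\xi(X)v,v_\alpha)$. Also $v_\alpha$ has weight $\lambda-\alpha$, so the linear part of $r_\alpha$ is $i\jp{\alpha,X}$. Hence
\[
1-\frac12\sum_\alpha(r_\alpha-1)=1-i\jp{\lambda_0,X}+\frac12q(X)+O(|X|^2+|\lambda||X|^3),
\]
and every derivative of the left side is $O(|\lambda|)$.

By \eqref{sharp}, $a^\sharp$ is the pairing of $k_x$ with a function $U$ for which
\[
\Gamma=e^{i\jp{\lambda_0,X}}e^{\Psi}\Big(1-\frac12\sum_\alpha(r_\alpha-1)\Big).
\]
This $\Gamma$ satisfies the second hypothesis of Lemma \ref{LemTest}. In its Taylor series the linear terms cancel, and so do the terms $\pm\frac12q$. Thus
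\[
\Gamma(0)=1,\qquad d\Gamma(0)=0,\qquad d^2\Gamma(0)=O(1),\qquad d^3\Gamma(0)=O(|\lambda|).
\]
The lemma with $L=4$ gives errors of orders $m-2\rho$, $m+1-3\rho$ and $m+2-4\rho$. The last is the largest, which proves \eqref{two}.
\end{proof}

\begin{lemma}\label{LemInterp}
Let $\Lambda\subset\mathbb R^d$ be a discrete set that meets every ball of radius $r$. Let $p$ be a real function with $|d^2p(\eta)|\le C\jp\eta^{m-2\rho}$, and let $\gamma\le2\rho$. If $p(\eta)\ge-C\jp\eta^{m-\gamma}$ on $\Lambda$, then the same holds on $\mathbb R^d$ with a larger constant.
\end{lemma}

\begin{proof}
Every $\eta$ lies in the convex hull of the points of $\Lambda$ within distance $3r$ of it. Otherwise a hyperplane would separate $\eta$ from these points, although each ball $B(\eta+2r\omega,r)$, $|\omega|=1$, contains one of them. Write $\eta=\sum t_i\eta_i$ as such a convex combination. The linear terms cancel in Taylor's formula, so $p(\eta)=\sum t_ip(\eta_i)+O(\jp\eta^{m-2\rho})$.
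\end{proof}

\begin{proposition}\label{PropScalarFP}
Let $\rho+\delta\ge1$ and $0\le\gamma\le2(\rho-\delta)$, and let $a\in\Sy^m_{\rho,\delta}(G)$ be Hermitian. Suppose that
\begin{equation}\label{lattice}
\tilde a(x,\Ad(g)(\lambda+\lambda_0))\ge-C\jp{\xi_\lambda}^{m-\gamma},\qquad x,g\in G,\ \lambda\in\Lambda^+.
\end{equation}
Then $A=\Op(a)$ has gain $\gamma$.
\end{proposition}

\begin{proof}
The orbit of $\lambda_0+\Lambda^+$ under the Weyl group meets every ball in $\ft$ of some fixed radius. Apply Lemma \ref{LemInterp} to $\tilde a(x,\Ad(g)\,\cdot)$ on $\ft$. Since $\Ad(G)\ft=\g$, we get $\tilde a(x,\eta)\ge-C\jp\eta^{m-\gamma}$ on $G\times\g$.

As $a$ is Hermitian, the Schwartz kernel of $\RE A=\frac12(A+A^*)$ is
\[
K(x,y)=\tfrac12(k_x+k_y)(y^{-1}x).
\]
Choose finitely many smooth symmetric functions $\omega(x,y)\ge0$ whose sum is $1$ near the diagonal, each supported in the square of a small chart. Since $K$ is smooth off the diagonal, it suffices to bound each kernel $\omega K$ from below.

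In the chart, $X=\log(y^{-1}x)=M(x,y)(x-y)$ with $M$ smooth and invertible. Exchanging $x$ and $y$ changes the sign of $X$. So we may symmetrize and assume $M(x,y)=M(y,x)$. Let $J(x)dx$ be the Haar measure in the chart. By Fourier inversion, the quadratic form of $\omega K$ is that of the operator on $L^2(\mathbb R^n)$ with amplitude
\[
c(x,y,\zeta)=\frac{\omega(x,y)J(x)J(y)}{j(X)\,|\det M|}\cdot\frac{\tilde a(x,M^{-t}\zeta)+\tilde a(y,M^{-t}\zeta)}2 .
\]
This amplitude has order $m$ and type $(\rho,\delta)$, because $1-\rho\le\delta$. It is symmetric in $x$ and $y$.

The terms in the expansion of its Weyl symbol are constant multiples of
\[
\partial_\zeta^\beta\partial_z^\beta c(x+z/2,x-z/2,\zeta)|_{z=0}.
\]
By symmetry, those with $|\beta|=1$ vanish. Hence the Weyl symbol is $c(x,x,\zeta)$ modulo $S^{m-2(\rho-\delta)}_{\rho,\delta}$. Finally $c(x,x,\zeta)+C\jp\zeta^{m-\gamma}\ge0$ for large $C$, and Theorem \ref{EuclFP} applies to this symbol.
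\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGain}\textup{(i)}]
Let $G$ be non-abelian. If $\rho+\delta<1$, use Theorem \ref{CFRthm}. If $\rho+\delta\ge1$, then $\gamma_G=\min\{2\rho-1,2(\rho-\delta)\}$. Since $(a_gv_\lambda,v_\lambda)\ge0$, formula \eqref{one} gives \eqref{lattice} with $\gamma=\gamma_G$. Proposition \ref{PropScalarFP} applies.

Let $G$ be a torus, with arbitrary $\delta<\rho$. Let $p$ be the real part of the extension of $a$ given by (F4). Lemma \ref{LemInterp} gives $p\ge-C\jp\eta^{m-2\rho}$. By Poisson's formula, $k_x$ is smooth away from $e$, and near $e$ it differs by a smooth function from the Euclidean kernel of $p$. We can therefore repeat the proof of Proposition \ref{PropScalarFP} with $p$ in place of $\tilde a$. In flat charts $M$ is constant, so the condition $1-\rho\le\delta$ is not needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFP}]
Put $\gamma=2(\rho-\delta)$. Since $\rho+\delta\ge1$, we have $\gamma\le2(2\rho-1)$. By \eqref{two}, condition \eqref{cond} is then equivalent to \eqref{lattice}, and (i) follows from Proposition \ref{PropScalarFP}.

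We turn to (ii). The scalar symbol of $\sigma^g$ is $\tilde\sigma(\Ad(g(x))^{-1}\eta)$, so $\sigma^g\in\Sy^m_{\rho,\delta}(G)$ by Lemma \ref{LemScalar}. If $\sigma$ satisfies \eqref{cond}, then so does $\sigma^g$, and (i) applies.

Suppose that $\sigma$ does not satisfy \eqref{cond}. Then there are $g_k\to g_\infty$ in $G$ and $\eta_k\in\ft$, with $|\eta_k|\to\infty$, such that
\begin{equation}\label{bad}
\tilde\sigma(\Ad(g_k)\eta_k)=-N_k|\eta_k|^{m-\gamma},\qquad N_k\to\infty .
\end{equation}

\emph{Step 1: phases whose gradient stays in one orbit.} On a small ball $\Omega$ around a regular element of $\mathbb T$, we can write
\[
x=h(x)\exp(H(x))h(x)^{-1}
\]
with smooth maps $h:\Omega\to G$ and $H:\Omega\to\ft$. After shrinking $\Omega$, we may extend $h$ to a smooth map $G\to G$. For $\eta\in\ft$ put $\varphi(x)=\jp{\eta,H(x)}$. We claim that
\begin{equation}\label{eikonal}
X\varphi(x)=\jp{\eta_x,X}\quad\text{for all }X\in\g,\qquad\text{where }\eta_x=\Ad(h(x))\eta .
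\end{equation}
Write $X=\Ad(h(x))Y$. If $Y\in\ft$, then $H(x\exp sX)=H(x)+sY$. If $Y\perp\ft$, then $X$ is tangent at $x$ to the conjugacy class of $x$, because $x$ is regular, and $H$ is constant along this class. This proves \eqref{eikonal}.

\emph{Step 2: the quadratic form.} Let $\psi\in C_0^\infty(\Omega)$ be real, $u=\psi e^{i\varphi}$ and $A=\Op(\sigma^g)$. Since $|d\varphi|=|\eta|$, we have $\|u\|_s\le C_s|\eta|^s$ for every real $s$. For $x\in\operatorname{supp}\psi$,
\[
e^{-i\varphi(x)}Au(x)=\int_Gk_x(y)U(y)\,dy,\qquad U(y)=e^{-i\varphi(x)}u(xy^{-1}).
\]
Apply Lemma \ref{LemTest} at $\eta_x$ with $L=4$. Here $\Gamma(X)=\psi(x\exp(-X))e^{i\Theta(X)}$. The function $\Theta$ is real and linear in $\eta$, and by \eqref{eikonal} it vanishes to second order at $0$. The terms with $|\beta|=1$ are purely imaginary. Moreover $\RE d^2\Gamma(0)=O(1)$ and $d^3\Gamma(0)=O(|\eta|)$. Therefore
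\begin{equation}\label{wkb}
\RE(Au,u)=\int_G\tilde\sigma\big(\Ad(g(x)^{-1}h(x))\eta\big)\psi(x)^2dx+O(|\eta|^{m-\gamma}).
\end{equation}
The constant in the remainder depends on $\sigma$ and $\psi$, but not on the map $g$.

\emph{Step 3: the choice of $g$.} Take real $\psi_k,\psi_k'\in C_0^\infty(\Omega)$ with $\|\psi_k\|=1$ and $\psi_k'=1$ on $\operatorname{supp}\psi_k$, the $\psi_k'$ having disjoint supports. Let $C_k\ge1$ bound both the constant in \eqref{wkb} for $\psi_k$ and the ratio $\|u\|^2_{(m-\gamma)/2}/|\eta|^{m-\gamma}$, for large $|\eta|$. After passing to a subsequence in \eqref{bad}, we may assume that these bounds apply to $\eta_k$, and that
\[
N_k\ge(k+1)C_k,\qquad g_k^{-1}=g_\infty^{-1}\exp Y_k,\qquad|Y_k|\,\|\psi_k'\|_{C^k}\le2^{-k}.
\]
Then the map
\[
g(x)=h(x)g_\infty^{-1}\exp\Big(\sum_k\psi_k'(x)Y_k\Big)
\]
is smooth, and $g(x)^{-1}h(x)=g_k$ on $\operatorname{supp}\psi_k$. Let $u_k$ be the function of Step 2 built from $\psi_k$ and $\eta_k$. By \eqref{bad} and \eqref{wkb},
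\[
\RE(Au_k,u_k)\le-kC_k|\eta_k|^{m-\gamma}\le-k\|u_k\|^2_{(m-\gamma)/2}.
\]
So \eqref{FPG} fails for $\sigma^g$.
\end{proof}

\section{Proof of the optimality statements}\label{S4}

\noindent{\bf Notations.} In this section:
\begin{itemize}
\item[-] $\tau$ is a large parameter, on which operators and functions may depend;
\item[-] $R(g)u(x)=u(xg)$;
\item[-] $O(\cdot)$ and $o(\cdot)$, applied to functions, refer to the $L^2$-norm as $\tau\to\infty$, unless they involve the coordinates $y$.
\end{itemize}

\subsection{Reduction to one frequency}
Let $Z,W$ be left-invariant operators and $f$ a real function. The nonnegative symbol
\begin{equation}\label{square}
b(x,\xi)=\big(\widehat Z(\xi)+f(x)\widehat W(\xi)\big)^*\big(\widehat Z(\xi)+f(x)\widehat W(\xi)\big)
\end{equation}
has quantization $Z^*Z+f(Z^*W+W^*Z)+f^2W^*W$. Hence
\begin{equation}\label{form}
(\Op(b)u,u)=\|Zu\|^2+(Wu,Z(fu))+(Zu,W(fu))+(Wu,W(f^2u)).
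\end{equation}

We call $Z$ \emph{$\rho$-local} if $Z=\int R(g)\,d\nu_\tau(g)$, where the complex measures $\nu_\tau$ have bounded total variation and are supported within distance $O(\tau^{-\rho})$ of $e$. Such families are uniformly bounded on $L^2$, and are stable under sums, products and adjoints. Their kernels are the reflected measures. Thus $\|\mathbb D^\beta\widehat Z(\xi)\|_{\rm op}\le C_\beta\tau^{-\rho|\beta|}$ for all $\xi$.

We say that $u$ has \emph{frequency $\tau$} if $\|u\|=O(1)$ and, for some $K_0\ge1$, the part of $u$ with $\jp\xi\notin[\tau/K_0,K_0\tau]$ is $O(\tau^{-\infty})$ in every Sobolev norm. This property is preserved by sums and right translations. It holds for $u=we^{i\tau z}$ if $z$ is a coordinate function of a chart, $w$ is supported in a fixed compact subset of that chart, and $\|w\|_k=O(\tau^{\varsigma k})$ for all $k\ge0$, with $\varsigma<1$. Indeed, if $K_0$ is large and $\jp\xi$ is outside the above interval, then $|\tau^2|dz|^2-\jp\xi^2|\ge c(\tau+\jp\xi)^2$ on the support. Each integration by parts with $1+\mathcal L_G-\jp\xi^2$ then gains a factor $(\tau+\jp\xi)^{\varsigma-1}$ in $\widehat u(\xi)$.

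\begin{lemma}\label{LemSum}
Let $Z,W$ be $\rho$-local, let $|\partial^\beta f|\le C_\beta\tau^{\delta|\beta|}$ for all $\beta$, and let $u$ have frequency $\tau$. Suppose that the real part of \eqref{form} is at most $-c\tau^{-\gamma_0}$ for all large $\tau$, with $c>0$. Then there is a nonnegative $a\in\Sy^m_{\rho,\delta}(G)$ such that $\Op(a)$ has no gain $\gamma>\gamma_0$.
\end{lemma}

\begin{proof}
Let $0\le\phi\in C_0^\infty(1/(2K_0),2K_0)$ be equal to $1$ on $[1/K_0,K_0]$, and let $\tau_k=(5K_0^2)^k$. With $b_\tau$ given by \eqref{square}, put
\[
a(x,\xi)=\sum_{k\ge k_0}\tau_k^m\,\phi(\jp\xi/\tau_k)\,b_{\tau_k}(x,\xi)\ge0 .
\]
By (F1) and (F2), applying $\partial_x^\beta\mathbb D^\nu$ to the $k$-th term gives a matrix of norm at most
\[
C_{\beta\nu N}\,\tau_k^{m-\rho|\nu|+\delta|\beta|}\min\{\tau_k/\jp\xi,\ \jp\xi/\tau_k\}^N
\]
for every $N$. Summing over $k$ shows that $a\in\Sy^m_{\rho,\delta}(G)$.

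For $\jp\xi\in[\tau_k/K_0,K_0\tau_k]$ we have $a=\tau_k^mb_{\tau_k}$. So, for $\tau=\tau_k$,
\[
\RE(\Op(a)u,u)\le-c\tau^{m-\gamma_0}+O(\tau^{-\infty}),\qquad\|u\|^2_{(m-\gamma)/2}=O(\tau^{m-\gamma}).
\]
This contradicts \eqref{gain} when $\gamma>\gamma_0$.
\end{proof}

\subsection{Wave packets on a non-abelian group}
If $G$ is non-abelian, then $\g$ contains $X_1,X_2,X_3\neq0$ with
\[
[X_1,X_2]=X_3,\qquad[X_2,X_3]=X_1,\qquad[X_3,X_1]=X_2.
\]
By invariance they are orthogonal and of equal length. After rescaling the inner product, we complete them to an orthonormal basis. Let $y_j$ be the corresponding exponential coordinates near $e$, extended to smooth real functions on $G$. The Campbell--Hausdorff formula gives $X_jy_k=\delta_{jk}+O(|y|)$ and
\[
X_1y_3=-\tfrac12y_2+O(|y|^2),\qquad X_2y_3=\tfrac12y_1+O(|y|^2).
\]
For $s\in\{1,2\}$ put
\[
V_s=X_1-isX_2,\qquad\Phi_s=iy_3-\frac s4y_1^2-\frac1{4s}y_2^2-\sum_{j\ge3}y_j^2 .
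\]
Then $X_j\Phi_s=i\delta_{j3}+O(|y|)$. More precisely,
\[
X_1\Phi_s=-\tfrac s2y_1-\tfrac i2y_2+O(|y|^2),\qquad X_2\Phi_s=\tfrac i2y_1-\tfrac1{2s}y_2+O(|y|^2),
\]
so $V_s\Phi_s=O(|y|^2)$.

Let $\psi$ be a cutoff supported in the chart and equal to $1$ near $e$. Put $u=c_\tau\psi e^{\tau\Phi_s}$, with $c_\tau>0$ chosen so that $\|u\|=1$. Let $\mathcal G^w$ be the space of finite sums of terms $\tau^kp\,c_\tau e^{\tau\Phi_s}$, where $p$ is smooth, independent of $\tau$, supported in $\operatorname{supp}\psi$ and vanishes to order $l$ at $e$, with $k-l/2\le w$. Elements of $\mathcal G^w$ are $O(\tau^w)$, and elements of $\mathcal G^0$ have frequency $\tau$. The formulas above give
\begin{equation}\label{Gw}
X_j-i\tau\delta_{j3}:\mathcal G^w\to\mathcal G^{w+1/2},\qquad y_j:\mathcal G^w\to\mathcal G^{w-1/2},\qquad V_su\in\mathcal G^0 .
\end{equation}

We also need a smoothing operator. Let $\rho'=\max\{\rho,\frac12\}$ and $r=\varepsilon\tau^{-\rho'}$. Let $\vartheta\ge0$ be a smooth function supported in the unit ball of $\g$, with integral $1$. Put
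\[
\theta=\int_\g r^{-n}\vartheta(y/r)\,e^{-i\tau y_3}R(\exp y)\,dy .
\]
By \eqref{Gw},
\[
\|e^{-i\tau y_3}R(\exp y)u-u\|\le\Big\|\sum_jy_j(X_j-i\tau\delta_{j3})u\Big\|\le C|y|\tau^{1/2},
\]
where the $y_j$ are now constants. So we can fix $\varepsilon>0$ such that
\begin{equation}\label{theta}
\tfrac12\le\|\theta u\|\le1 .
\end{equation}

Write $\theta=\int_G\varkappa(g)R(g)\,dg$, and let $X,X'\in\{X_1,X_2\}$. Then $\theta X$ and $\theta XX'$ are given by the densities $-X\varkappa$ and $X'X\varkappa$. Since $Xy_3=O(|y|)$ and $\rho'\ge\frac12$,
\[
\|X\varkappa\|_{L^1}\lesssim r^{-1}+\tau r\lesssim\tau^{\rho'},\qquad\|X'X\varkappa\|_{L^1}\lesssim r^{-2}+\tau+\tau^2r^2\lesssim\tau^{2\rho'} .
\]
Therefore
\begin{equation}\label{local}
\theta,\qquad\tau^{-\rho'}\theta X,\qquad\tau^{-2\rho'}\theta XX'\qquad\text{are $\rho$-local.}
\end{equation}

\subsection{The three counterexamples}

\begin{proof}[Proof of Theorem \ref{ThmGain}\textup{(ii)}]
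We verify the hypotheses of Lemma \ref{LemSum} with $\gamma_0=\gamma_G$ in three cases, which cover all possibilities. In the first two, $u$ is the wave packet above with $s=1$.

\medskip
\emph{Case 1: $G$ is non-abelian and $\delta<\frac12\le\rho$.} Put $\delta_0=\min\{\delta,1-\rho\}$. Then $\delta_0<\frac12$ and $\gamma_G=\rho-\delta_0$. For a small constant $c>0$, take
\[
Z=\tau^{-\rho}\theta V_1,\qquad W=\theta,\qquad f=-c\sin(\tau^{\delta_0}y_1).
\]
The operators are $\rho$-local by \eqref{local}. From \eqref{Gw} and $|f|\le c\tau^{\delta_0}|y_1|$ we get
\[
Zu=O(\tau^{-\rho}),\qquad\|fu\|+\|fV_1u\|=O(\tau^{\delta_0-\frac12}),\qquad\|f^2u\|\le Cc^2\tau^{2\delta_0-1},
\]
with $C$ independent of $c$. Since $V_1y_1=1+O(|y|)$ and $\delta_0<\frac12$,
\[
V_1(fu)=-c\tau^{\delta_0}u+o(\tau^{\delta_0}).
\]
So the second term of \eqref{form} is $-c\tau^{-\gamma_G}(\|\theta u\|^2+o(1))$. The first and third terms are $o(\tau^{-\gamma_G})$. The fourth is at most $Cc^2\tau^{-\gamma_G}$ in modulus, because $\delta_0\le1-\rho$. By \eqref{theta}, the real part of the sum is at most $-c\tau^{-\gamma_G}/8$ if $c$ is small and $\tau$ is large.

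\medskip
\emph{Case 2: $G$ is non-abelian and $\rho<\frac12$.} Here $\gamma_G=\rho-\delta$ and $\rho'=\frac12$. We use two wave packets at distance $\tau^{-\rho}$. Put
\[
B=(2\tau)^{-1/2}V_1,\qquad\Pi=1-B^*B,\qquad u_1=B^*u\in\mathcal G^0.
\]
The operators $B$ and $B^*$ preserve each $\mathcal G^w$, and $[B,B^*]=-iX_3/\tau$. By \eqref{Gw}, modulo $\mathcal G^{-1/2}$ we have
\begin{equation}\label{osc}
Bu\equiv0,\qquad Bu_1\equiv u,\qquad\Pi u\equiv u,\qquad\Pi u_1\equiv0 .
\end{equation}
Let $t=\tau^{-\rho}$ and $S=R(\exp tX_3)$. Since $[X_3,V_1]=iV_1$, we have $SBS^{-1}=e^{it}B$, and $S$ commutes with $\Pi$. Take
\[
Z=\theta(BS^{-1}-\Pi),\qquad W=\theta\Pi,\qquad f=\sin(\tau^\delta y_3),
\]
and use the test function $v=u+Su_1$. The operators are $\rho$-local by \eqref{local}, and $v$ has frequency $\tau$. By \eqref{osc}, up to errors $O(\tau^{-1/2})$,
\[
Zu=-\theta u,\qquad ZSu_1=\theta u,\qquad Zv=0,\qquad Wv=\theta u .
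\]

Put $\epsilon=\tau^{\delta-\rho}$. The function $f$ has Lipschitz constant $O(\tau^\delta)$, with $f(e)=0$ and $f(\exp(-tX_3))=-\sin\epsilon$. The packets $u$ and $Su_1$ are concentrated at these two points, at scale $\tau^{-1/2}$. Since $\tau^{\delta-1/2}=o(\epsilon)$, it follows that
\[
fv=-\epsilon Su_1+o(\epsilon),\qquad f^2v=O(\epsilon^2).
\]
As $Z$ is uniformly bounded, the second term of \eqref{form} for $v$ is $-\epsilon\|\theta u\|^2+o(\epsilon)$. The other three are $O(\tau^{-1})$, $O(\tau^{-1/2}\epsilon)$ and $O(\epsilon^2)$, hence $o(\epsilon)$. By \eqref{theta}, the real part of the sum is at most $-\epsilon/8$ for large $\tau$.

\medskip
\emph{Case 3: $G$ is abelian, or $\delta\ge\frac12$.} Here $\gamma_G=2(\rho-\delta)$. Take $X\neq0$ in $\g$ and a chart in which $X=\partial_{z_1}$. Let $\psi\ge0$ be a nonzero smooth function supported in the chart, and extend $z_1$ smoothly to $G$ from a neighbourhood of $\operatorname{supp}\psi$. With $t=\tau^{-\rho}$ and a large constant $K$, take
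\[
Z=0,\qquad W=1-e^{-i\tau t}R(\exp tX),\qquad f=2+\sin(K\tau^\delta z_1).
\]
Use the test function $we^{i\tau z_1}$, with $w=\psi/f$. It has frequency $\tau$ because $\delta<1$. Let a subscript $+$ denote translation by $t$ in $z_1$. Then \eqref{form} equals
\[
\int_G(w-w_+)(f^2w-f_+^2w_+)\,dx=\int_G(\psi-\psi_+)^2dx-\int_G(f-f_+)^2ww_+\,dx .
\]
The first integral on the right is at most $C\tau^{-2\rho}$, with $C$ independent of $K$. The second is at least
\[
\frac{K^2}9\,\tau^{-2(\rho-\delta)}\Big(\int_G\psi^2\cos^2(K\tau^\delta z_1)\,dx+o(1)\Big).
\]
For large $K$ the last integral exceeds $\frac14\|\psi\|^2$, by the Riemann--Lebesgue lemma. So \eqref{form} is at most $-c\tau^{-\gamma_G}$ for large $K$ and $\tau$.
\end{proof}

\subsection{Other quantizations}

\begin{proof}[Proof of Theorem \ref{ThmNoGo}]
Let $D=-iX_3$. For $s\in\{1,2\}$ and $t\in\mathbb R$, let $a_{s,t}\in\mathscr D^2$ be the nonnegative symbol \eqref{square} with $Z=V_s$, $W=D$ and $f=ty_1$. Let $u_s$ be the wave packet with phase $\Phi_s$. By \eqref{Gw},
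\[
V_su_s=O(1),\qquad Du_s=\tau u_s+O(\tau^{1/2}),\qquad V_s(y_1u_s)=u_s+O(\tau^{-1/2}),
\]
and also $D(y_1u_s)=O(\tau^{1/2})$ and $D(y_1^2u_s)=O(1)$. So \eqref{form} gives
\begin{equation}\label{opform}
\RE(\Op(a_{s,t})u_s,u_s)\le\tau(t+Ct^2)+o(\tau),
\end{equation}
with $C$ independent of $t$.

Put $E=Q-\Op$. A direct computation gives
\[
V_s^*D+DV_s=-iX_2-s(X_2X_3+X_3X_2).
\]
Therefore $a_{s,t}=\widehat V_s^*\widehat V_s+tb_1-stb_2+t^2b_3$, where
\[
b_1=-iy_1\widehat X_2\in\mathscr D^1,\qquad b_2=y_1(\widehat X_2\widehat X_3+\widehat X_3\widehat X_2),\qquad b_3=y_1^2\widehat D^2 .
\]
By (Q1) and (Q2), the operators $E(\widehat V_s^*\widehat V_s)$ and $E(b_1)$ are bounded, while $E(b_2)$ and $E(b_3)$ have order one. In particular $(E(b_3)u_s,u_s)=O(\tau)$.

Let $p(y,\zeta)\in S^1_{1,0}$ be the symbol of $E(b_2)$ in the exponential chart. Both packets are Gaussians centred at $(0,\tau e_3)$, of width $\tau^{-1/2}$ in $y$ and $\tau^{1/2}$ in $\zeta$. Taylor's formula for $p$ at this point gives
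\[
(E(b_2)u_s,u_s)=p(0,\tau e_3)+O(\tau^{1/2}),\qquad s=1,2 .
\]
Choose a sequence $\tau\to\infty$ along which $\tau^{-1}\RE p(0,\tau e_3)$ has a limit $\ell$. This limit does not depend on $s$. Along the sequence, \eqref{opform} gives
\[
\RE(Q(a_{s,t})u_s,u_s)\le\tau\big(t(1-s\ell)+C't^2\big)+o(\tau).
\]
For at least one $s\in\{1,2\}$ we have $s\ell\neq1$. Take $t$ small and of the sign opposite to $1-s\ell$. The right side is then at most $-c\tau$, whereas $\|u_s\|^2_{1-\gamma/2}=O(\tau^{2-\gamma})=o(\tau)$ for $\gamma>1$.
\end{proof}

\section{Final remarks}\label{S5}

\begin{remark}
Condition \eqref{cond} implies nonnegativity up to lower order terms. Indeed, Theorem \ref{ThmFP}(i), applied to the multiplier $a(x_0,\cdot)$, gives $a(x_0,\xi)\ge-C\jp\xi^{m-2(\rho-\delta)}I$ for each $x_0$. The converse is false. On $\mathrm{SU}(2)$, let $J_+$ be the usual raising operator and $\sigma=J_+^*J_+\in\Sy^2_{1,0}$. Then $\sigma\ge0$, but
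\[
(\sigma e_\ell,e_\ell)=0,\qquad(\sigma e_{\ell-1},e_{\ell-1})=2\ell .
\]
So $\sigma^\sharp=-\ell$ at $g=e$. By Theorem \ref{ThmFP}(ii), conjugating $\sigma$ by a suitable smooth map $g(x)$ gives an operator whose real part is unbounded below.
\end{remark}

\begin{remark}
Proposition \ref{PropWeights} also expresses the hypotheses of the inequalities of Melin \cite{Me} and H\"ormander \cite{H77} in global terms. Let $A$ be a classical operator with Hermitian symbol $a$. Identify $T^*G$ with $G\times\g$ by left translations, and functions with half-densities by the Haar measure. The proof of Proposition \ref{PropScalarFP} shows that, modulo $S^{m-2}_{1,0}$, the scalar symbol $\tilde a$ is the sum of the principal and subprincipal symbols of $\RE A$. By \eqref{two}, these two invariants are determined by the matrix entries in \eqref{sharp}.
\end{remark}

\begin{remark}
Theorem \ref{ThmGain} covers all $0\le\delta<\rho\le1$, whereas Theorem \ref{ThmFP} requires $\rho+\delta\ge1$. If $\rho>\frac12$ and $\delta<1-\rho$, we can apply Theorem \ref{ThmFP} in the larger class $\Sy^m_{\rho,1-\rho}(G)$, and find that $a^\sharp\ge0$ gives gain $2(2\rho-1)$. For non-abelian $G$ and $\rho+\delta<1$ we have not identified the conditions that give the full gain $2(\rho-\delta)$. Theorem \ref{ThmGain} shows that nonnegativity is not one of them.
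\end{remark}

\end{document}
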